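\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{incl}{Inclination Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\R{{\mathbb R}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\vecu}{\mathbf{u}}
\newcommand{\vecv}{\mathbf{v}}

\begin{document}

\title{Attractors of Lozi-like maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Misiurewicz and \v{S}timac proved that, under two additional
conditions, a Lozi-like map has a topologically mixing attractor,
equal to the closure of the unstable manifold of a fixed point. We
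give a short proof of this theorem, starting from the definitions. It
is based on one identity: the image of the region below an unstable
curve is the intersection of its images under the two smooth branches
of the map.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the main result of the paper~\cite{MS} by
Misiurewicz and \v{S}timac. Their \emph{Lozi-like maps} are plane
homeomorphisms $F$, glued along a curve from two hyperbolic
diffeomorphisms $F_1$ and $F_2$, and possessing a trapping region
$\Delta$. The model is the Lozi map
\[
L_{a,b}(x,y)=(1+y-a|x|,\ bx),
\]
whose attractor was established in~\cite{M}.

The theorem has two parts (\cite[Propositions~3.4 and~3.7]{MS}). Under
a homoclinic condition~(L3), the set
$\Lambda=\bigcap_{n\ge0}F^n(\Delta)$ is the closure of the unstable
manifold of the fixed point $X\in\Delta$. If, moreover, the stretching
factor exceeds $\sqrt2$ (condition~(L4)), then $F$ is topologically
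mixing on $\Lambda$. We prove both parts under the same hypotheses, as
Propositions~\ref{prop:closure} and~\ref{prop:mixing}.

The main difficulty is to find out where $\Lambda$ lies, since the
shape of $\Delta$ is not known. In~\cite{MS} this is done by cases.
The plane is cut into four quadrants, the complement of a quadrangle is
followed through them under $F^{-1}$ and $F^{-2}$, an invariant polygon
is built from the images of a triangle, and the bounded backward orbits
of both $F_1$ and $F_2$ are identified.

We replace all this by a comparison of $F$ with $F_2$. If $B$ is the
region below an infinite curve tangent to the unstable cones, then
\[
F(B)=F_1(B)\cap F_2(B).
\]
So if $\Lambda$ lies below such a curve, it also lies below all images
of this curve under the \emph{smooth} map $F_2$, and they converge to
the unstable manifold of $X$ for $F_2$. This puts $\Lambda$ in a wedge,
without any use of~(L3). The stable manifold cuts a triangle off this
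wedge, and both parts of the theorem follow by looking at this triangle.

The remaining ideas are older. The triangle, the area estimate in
Proposition~\ref{prop:closure}, and the derivation of mixing from
$\lambda^2>2$ come from~\cite{M} and~\cite{MS}. Instead of counting
smooth pieces of an arc, we keep its longer half, as one usually does
for tent maps. Lemma~\ref{lem:direction} applies to arbitrary unstable
arcs the escape argument used for unstable manifolds
in~\cite[Lemma~2.8]{MS}. The method of~\cite{M} has been carried to
other families by Glendinning and Simpson~\cite{GS} and by
Kucharski~\cite{K1,K2}. The papers~\cite{K1,K2} are the closest to our
setting, but their hypotheses are different: in~\cite{K1} the position
of the image of the trapping region is prescribed by the axioms,
and~\cite{K2} deals with small perturbations of unimodal maps. For Lozi
maps, bounded invariant sets were also located by Ou~\cite{O}, by
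following regions of the plane.

In Section~\ref{sec:def} we recall the definitions and determine how
$F_1$ and $F_2$ act on unstable curves. In Section~\ref{sec:attractor}
we prove the theorem. We use no result of the papers mentioned above;
we quote only the theorems of Brouwer and Peano, and the Stable Manifold
Theorem and the Inclination Lemma for a saddle fixed point.

\section{Definitions}\label{sec:def}

Throughout, smooth means $C^1$, and $|J|$ is the length of an arc $J$.
A \emph{cone} is a set
$\{\vecu\in\R^2:|\vecu\cdot\vecv|\ge\ell\|\vecu\|\}$, where
$0<\ell<1$ and the unit vector $\vecv$ spans the \emph{axis} of the
cone. In a \emph{cone field} the axis and $\ell$ depend continuously on
a point of the plane. A \emph{universal pair} consists of the cones
\[
K^u=\{(x,y):|y|\le\alpha|x|\},\qquad K^s=\{(x,y):|x|\le\beta|y|\},
\]
where $\alpha,\beta>0$ and $\alpha\beta<1$.

Consider cone fields $K^u_P\subset K^u$ and $K^s_P\subset K^s$,
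$P\in\R^2$. A \emph{u-curve} is a smooth curve whose tangent at each
of its points $P$ lies in $K^u_P$. It is the graph $y=g(x)$ of a
function with $|g'|\le\alpha$, defined on a nondegenerate interval. We
call it a \emph{u-arc} if this interval is compact, and a \emph{u-line}
if it is $\R$. Thus, u-lines are the u-curves that are closed in the
plane and have no endpoints. In the same way the cones $K^s_P$ define
\emph{s-curves} and \emph{s-lines}, which are graphs $x=h(y)$ with
$|h'|\le\beta$.

The next two definitions are those of~\cite{MS}, written in this
language.

\begin{df}\label{df:sh}
Smooth diffeomorphisms $F_1,F_2$ of $\R^2$, with Jacobians of the same
sign, are \emph{synchronously hyperbolic} if for some cones and cone
fields as above, and some \emph{stretching factor} $\lambda>1$, the
following hold for $i=1,2$ and all $P\in\R^2$.
\begin{enumerate}
\item[(S1)] $DF_i$ maps $K^u_P$ into $K^u_{F_i(P)}$, and $DF_i^{-1}$
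  maps $K^s_P$ into $K^s_{F_i^{-1}(P)}$.
\item[(S2)] $DF_i$ on $K^u_P$, and $DF_i^{-1}$ on $K^s_P$, multiply the
  norms of vectors by at least $\lambda$.
\item[(S3)] $F_1=F_2$ on an s-line $\Gamma$, called the \emph{divider},
  and $F_1(\Gamma)$ is a u-curve.
\end{enumerate}
We write $\Pi_1$ and $\Pi_2$ for the closed regions to the left and to
the right of $\Gamma$.
\end{df}

\begin{df}\label{df:ll}
For such a pair, the map $F$ equal to $F_1$ on $\Pi_1$ and to $F_2$ on
$\Pi_2$ is \emph{Lozi-like} if
\begin{enumerate}
\item[(L1)] $-1<\det DF_i<0$ everywhere, for $i=1,2$;
\item[(L2)] $F(\Cl\Delta)\subset\Delta$ for some open topological disk
  $\Delta$ whose closure is a closed topological disk.
\end{enumerate}
\end{df}

Fix a Lozi-like map $F$. The maps $F_1$ and $F_2$ agree on $\Gamma$ and
both reverse orientation, so they send $\Pi_1$ onto the same side of
the u-line $F(\Gamma)$. Hence $F$ is a homeomorphism. By Brouwer's
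theorem it has a fixed point $X\in\Delta$. Conjugating by reflections
in the coordinate axes, we arrange, as in~\cite{MS}, that $X\in\Pi_2$
and that $F(\Pi_2)$ is the upper side of $F(\Gamma)$.

We will use four elementary facts.
\begin{enumerate}
\item[(G1)] Every point lies on a u-line and on an s-line. Indeed, the
  axes of the cones $K^u_P$ have continuous bounded slopes, so Peano's
  theorem gives integral curves defined for all $x$; similarly for
  $K^s_P$.
\item[(G2)] By (S1) and (S2), $F_i$ maps u-curves onto u-curves and
  u-lines onto u-lines, multiplying lengths by at least $\lambda$. The
  map $F_i^{-1}$ does the same with s-curves and s-lines.
\item[(G3)] For a u-curve $y=g(x)$ and an s-line $x=h(y)$, the
  derivative of $x-h(g(x))$ is at least $1-\alpha\beta>0$. So the
  u-curve meets the s-line at most once (exactly once if it is a
  u-line), transversally, passing from its left side to its right side
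  as $x$ increases.
\item[(G4)] Each $F_i$ either \emph{preserves direction} (left to
  right) on all u-curves, or \emph{reverses direction} on all of them.
  Indeed, the first coordinate of $DF_i(P)(1,m)$ does not vanish on the
  connected set $\{(P,m):(1,m)\in K^u_P\}$.
\end{enumerate}

\begin{lem}\label{lem:direction}
The map $F_1$ preserves direction and $F_2$ reverses it. No point of
$\Delta$ has its whole forward orbit in $\Pi_1$. In particular,
$X\notin\Pi_1$.
\end{lem}

\begin{proof}
If $J\subset\Delta$ is a u-arc, then $F^n(J)\subset\Delta$ consists of
finitely many u-arcs and has length at least $\lambda^n|J|$. If it is
the graph of a function of $x$, its length is at most
$\sqrt{1+\alpha^2}\,\diam\Delta$. So the arcs $F^n(J)$ cannot all be
graphs. They would be, if $F_1$ and $F_2$ both preserved or both
reversed direction. Hence exactly one of these maps, $F_i$, preserves
it.

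Suppose that the forward orbit of $P\in\Delta$ stays in $\Pi_i$. Take a
u-arc $J\subset\Delta$ going from $P$ to the left if $i=1$, and to the
right if $i=2$. By~(G3) and induction, $F^n(J)$ is a u-arc in $\Pi_i$,
going from $F^n(P)$ in the same direction. We have just seen that this
is impossible. As the orbit of $X$ does stay in $\Pi_2$, we get $i=1$.
\end{proof}

The derivative $DF_2(X)$ maps the closed interval of directions of
$K^u_X$ into itself, so it has an eigenvector in $K^u_X$. By~(S2) and
Lemma~\ref{lem:direction} the corresponding eigenvalue is at most
$-\lambda$, and by~(L1) the other one is in $(0,1)$. Thus $X$ is a
saddle of $F_2$. By the Stable Manifold Theorem, its unstable and stable
manifolds \emph{for the map $F_2$} are smoothly and injectively immersed
lines, tangent at $X$ to the eigenvectors. We denote them by $U$ and
$S$. We say that a curve \emph{crosses} $S$ if it meets $S$
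transversally at a point other than its own endpoint. The following
result holds for any saddle of a smooth diffeomorphism
(see~\cite[Chapter~2, \S7]{PM}).

\begin{incl}
If a smooth curve $\gamma$ crosses $S$, then every compact arc of $U$
is the $C^1$ limit of a sequence of arcs
$\gamma_n\subset F_2^n(\gamma)$.
\end{incl}

\begin{lem}\label{lem:US}
The curve $U$ is a u-line and $S$ is an s-line. The map $F_2$ preserves
each of the halves into which $X$ divides $S$, interchanges the halves
of $U$, and interchanges the two sides of $S$.
\end{lem}

\begin{proof}
The statements about halves follow from the signs of the eigenvalues. A
u-line through $X$ crosses $S$ at $X$, since by~(S2) the contracted
eigenvector is not in $K^u_X$. So compact arcs of $U$ are $C^1$ limits
of u-arcs, and $U$ is a u-curve. Each half of $U$ is stretched onto
itself by $F_2^2$, so it has infinite length. Hence $U$ is a u-line.
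The same argument for $F_2^{-1}$ applies to $S$. By~(G3) the halves of
$U$ lie on opposite sides of $S$, so $F_2$ interchanges these sides.
\end{proof}

By the two lemmas, any fixed point of $F$ in $\Delta$ is fixed by $F_2$
and lies on $S$, so it is $X$. Also, since u-curves are graphs, the
Inclination Lemma takes the following form.
\begin{enumerate}
\item[(G5)] If a u-curve $\gamma$ crosses $S$, then the graphs
  $F_2^n(\gamma)$ converge to the graph $U$, in $C^1$ over every
  bounded interval.
\end{enumerate}

\section{Attractor}\label{sec:attractor}

Set
\[
\Lambda=\bigcap_{n\ge0}F^n(\Delta),\qquad
W=W^u_F(X)=\{P: F^{-n}(P)\to X\textrm{ as }n\to\infty\}.
\]
By~(L2), $\Lambda$ is compact and $F(\Lambda)=\Lambda$. Since $\Delta$
is a neighborhood of $X$, we have $\Cl W\subset\Lambda$. We write
$[P,Q]$ for the arc from $P$ to $Q$ of the curve under consideration.

Let $D$ be the point of $U\cap\Gamma$, and let $Z=F(D)$ (see
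Figure~\ref{fig}). By~(G2), (G3) and Lemma~\ref{lem:US}, the points
$F^2(D),D,X,Z$ lie on $U$ in this order from left to right. So
$[D,Z]\subset\Pi_2$ and $F_2^{-1}([D,Z])\subset[D,Z]$, which gives
$[D,Z]\subset W$. Conversely, $F=F_2$ near $X$, so the backward orbit
of any point of $W$ eventually approaches $X$ along $U$. Therefore
$W=\bigcup_{n\ge0}F^n([D,Z])$, and $W$ is a union of u-arcs. One of
them is
\[
[F^3(D),F(D)]=F_1([F^2(D),D])\subset F_1(U).
\]

By~(G3), the set $S\cap\Gamma=F_2^{-1}(S\cap F(\Gamma))$ consists of one
point, $M$. The arc $[X,M]$ of $S$ lies in $\Pi_2$ and meets $\Pi_1$
only at $M$. By~(G2) and Lemma~\ref{lem:US}, $F$ maps it into itself,
dividing lengths by at least $\lambda$. The two additional conditions
of~\cite{MS} are:
\begin{enumerate}
\item[(L3)] the arcs $[F^3(D),F(D)]$ and $[X,M]$ have a common point,
  $N$;
\item[(L4)] $\lambda>\sqrt2$.
\end{enumerate}

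\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=3.1]
\fill[black!7] (1.34,0)--(-1.6,0.754)--(-1.6,-1.017)--cycle;
\fill[black!22] (1.34,0)--(0.4545,0.227)--(0.123,-0.421)--cycle;
\draw[dashed] (0,-1.05)--(0,0.85) node[above] {\scriptsize $\Gamma$};
\draw[dashed] (-1.6,0)--(1.65,0) node[right] {\scriptsize $F(\Gamma)$};
\draw[thick] (-1.6,0.754) node[left] {\scriptsize $U$}--(1.34,0)
  --(-1.6,-1.017) node[left] {\scriptsize $F_1(U)$};
\draw (-0.19,-1.034)--(0.76,0.825) node[above] {\scriptsize $S$};
\fill (1.34,0) circle (0.014) node[above] {\scriptsize $Z$};
\fill (0.4545,0.227) circle (0.014) node[above left] {\scriptsize $X$};
\fill (0,0.344) circle (0.014) node[above left] {\scriptsize $D$};
\fill (-1.28,0.672) circle (0.014) node[above] {\scriptsize $F^2(D)$};
\fill (-0.51,-0.640) circle (0.014) node[below] {\scriptsize $F^3(D)$};
\fill (0.123,-0.421) circle (0.014) node[below right] {\scriptsize $N$};
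\fill (0,-0.662) circle (0.014) node[right] {\scriptsize $M$};
\node at (0.55,-0.12) {$T$};
\node at (-0.9,-0.3) {$V$};
\end{tikzpicture}
\caption{The wedge $V$ and its tip $T$.}\label{fig}
\end{center}
\end{figure}

For a u-line $\gamma$, let $B(\gamma)$ be the closed region below
$\gamma$.

\begin{lem}\label{lem:identity}
Let $\gamma$ be a u-line, and let $F_i(\gamma)$ be the graph of $g_i$,
$i=1,2$. Then
\[
F(B(\gamma))=F_1(B(\gamma))\cap F_2(B(\gamma))
=\{(x,y):g_1(x)\le y\le g_2(x)\}.
\]
This set is a wedge, opening to the left from the vertex
$F(\gamma\cap\Gamma)$.
\end{lem}

\begin{proof}
Both maps $F_i$ reverse the orientation of the plane, and only $F_2$
reverses the direction of $\gamma$. Hence
$F_1(B(\gamma))=\{y\ge g_1\}$ and $F_2(B(\gamma))=\{y\le g_2\}$. If
$F(\Gamma)$ is the graph of $g_0$, we get
\[
F(B(\gamma))=\{g_1\le y\le g_0\}\cup\{g_0\le y\le g_2\}.
\]
Each $F_i$ sends the part of $\gamma$ to the left of $\Gamma$ below
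$F(\Gamma)$, and the part to the right of $\Gamma$ above $F(\Gamma)$.
By Lemma~\ref{lem:direction} this means that $g_1<g_0<g_2$ to the left
of $F(\gamma\cap\Gamma)$, and $g_1>g_0>g_2$ to the right of it. So the
above union is $\{g_1\le y\le g_2\}$.
\end{proof}

In particular, $V=F(B(U))$ is the wedge with vertex $Z$, upper edge in
$U$, and lower edge in $F_1(U)$.

\begin{lem}\label{lem:wedge}
For every Lozi-like map we have $\Lambda\subset V$.
\end{lem}

\begin{proof}
If $\gamma$ is a u-line through a sufficiently high point of the
$y$-axis, then $\Lambda\subset B(\gamma)$. By Lemma~\ref{lem:identity},
$\Lambda=F(\Lambda)\subset B(F_2(\gamma))$, and by induction
$\Lambda\subset B(F_2^n(\gamma))$ for all $n$. By~(G3), $\gamma$
crosses $S$, so~(G5) gives $\Lambda\subset B(U)$. Now apply $F$ once
more.
\end{proof}

Let $T$ be the set of points of $V$ that lie on $S$ or to the right of
$S$. Under~(L3), $S$ meets the edges of $V$ at $X$ and $N$, and by~(G3)
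nowhere else. Thus $T$ is the compact ``triangle'' with sides
\begin{equation}\label{e:sides}
[X,Z]\subset W,\qquad [N,Z]\subset W,\qquad
[X,N]=V\cap S\subset[X,M].
\end{equation}
(To see that $T$ is bounded, let $Z=(x_0,y_0)$ and let $S$ be the graph
of $h$. On $T$ we have $|y-y_0|\le\alpha(x_0-x)$ and
$x\ge h(y_0)-\beta|y-y_0|$, while $\alpha\beta<1$.) The first two sides
go to the right from points of $[X,M]$, so by~(G3), $\partial T$ is
disjoint from $\Pi_1\setminus\{N\}$. The latter set is connected and
unbounded, and therefore
\begin{equation}\label{e:right}
T\cap\Pi_1\subset\{N\}.
\end{equation}

\begin{prop}\label{prop:closure}
If $F$ is Lozi-like and $(L3)$ holds, then $\Lambda=\Cl(W^u_F(X))$.
\end{prop}

\begin{proof}
Let $P\in\Lambda$. Its backward orbit visits $\Pi_2$ infinitely often.
Otherwise a limit point of this orbit would be a point of $\Lambda$
whose whole orbit lies in $\Pi_1$, contrary to
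Lemma~\ref{lem:direction}. If $Q\in\Lambda\cap\Pi_2$, then $Q$ and
$F(Q)=F_2(Q)$ are in $V$ by Lemma~\ref{lem:wedge}, and one of them is
in $T$, because $F_2$ interchanges the sides of $S$. Hence
$P\in F^n(T)$ for infinitely many $n\ge0$.

By~\eqref{e:sides}, $\partial F^n(T)\subset W\cup F^n([X,M])$. So a
closed round disk containing $\Lambda\cup[X,M]$ contains all the sets
$F^n(T)$. On this disk $|\det DF_i|\le\theta$ for some $\theta<1$ and
$i=1,2$, so $\area F^n(T)\le\theta^n\area T$. If $P\in F^n(T)$, then
$F^n(T)$ contains the disk with center $P$ and radius
$\dist(P,\partial F^n(T))$. Since $F^n([X,M])$ contains the point
$X\in W$, we get
\[
\dist(P,W)\le\sqrt{\theta^n\area T/\pi}+\lambda^{-n}\,|[X,M]|.
\]
The right-hand side tends to $0$, so $P\in\Cl W$.
\end{proof}

\begin{lem}\label{lem:cross}
Assume $(L3)$ and $(L4)$, and let $J\subset\Lambda$ be a u-arc. Then
for some $k\ge0$ the set $F^k(J)$ contains a u-arc that crosses $S$ at
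a point of $[X,M]\setminus\{M\}$.
\end{lem}

\begin{proof}
The backward orbit of $N\in W$ converges to $X$, so after shortening
$J$ we may assume that $J$ misses this orbit. Consider all u-arcs
contained in one of the sets $F^k(J)$, $k\ge0$. They lie in
$\Lambda\setminus\{N\}$, and their lengths have a finite supremum $s$.
By~(L4), one of them, $A$, satisfies
$\min\{\lambda,\lambda^2/2\}\,|A|>s$.

The arc $A$ meets $\Gamma$ at a point $C$, since otherwise $F(A)$ would
be a u-arc longer than $s$. Let $A'$ be a subarc of $A$ with endpoint
$C$ and length at least $|A|/2$. Then $I=F(A')$ is a u-arc. It meets
$\Gamma$ at a point $C'$, since otherwise $F(I)$ would be a u-arc
longer than $s$.

By Lemma~\ref{lem:wedge} and~\eqref{e:right}, the points $C$ and $C'$
are in $V\setminus T$, so they lie strictly to the left of $S$. Then
$F(C)=F_2(C)$ lies strictly to the right of $S$. Thus $I$ crosses $S$
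between $C'$ and $F(C)$. By~\eqref{e:sides} it does so at a point of
$[X,N]\setminus\{N\}\subset[X,M]\setminus\{M\}$.
\end{proof}

\begin{prop}\label{prop:mixing}
If $F$ is Lozi-like and $(L3)$ and $(L4)$ hold, then $F|_\Lambda$ is
topologically mixing: whenever open sets $O$ and $O'$ meet $\Lambda$,
we have $F^n(O)\cap O'\cap\Lambda\ne\emptyset$ for all sufficiently
large $n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:closure}, both sets meet $W$. Take a u-arc
$J\subset O\cap W$. Lemma~\ref{lem:cross} gives a u-arc
$I\subset F^k(J)$ that crosses $S$ at a point
$P\in[X,M]\setminus\{M\}$. Choose $\delta>0$ smaller than
$\dist([X,P],\Gamma)$ and smaller than the lengths of both components
of $I\setminus\{P\}$.

Let $I_n$ be the subarc of $F_2^n(I)$ of length $2\delta$ with midpoint
$F_2^n(P)$. This midpoint is in $[X,P]$, so $I_n\subset\Pi_2$. By~(G2),
$I_{n+1}\subset F_2(I_n)=F(I_n)$, and hence $I_n\subset F^{k+n}(J)$.
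By~(G5), the arcs $I_n$ converge to the arc of $U$ of length $2\delta$
with midpoint $X$. Since $O'$ meets $W$, for some $m\ge0$ the open set
$F^{-m}(O')$ meets this limit arc, so it meets $I_n$ for all large $n$.
For these $n$ the set $F^{k+n+m}(J)\subset F^{k+n+m}(O)\cap\Lambda$
meets $O'$.
\end{proof}

Mixing implies transitivity, so $\Lambda$ is an attractor in the sense
of~\cite{MS}: it is the intersection of the images of a trapping
region, and $F$ is transitive on it.

\begin{rem}\label{rem:disk}
The topology of $\Delta$ was used only to find $X$. The same proof
works for any bounded open set $\Delta$ that contains a fixed point and
satisfies $F(\Cl\Delta)\subset\Delta$. Note also that we never needed
$T$ to be contained in $\Delta$, and that the borderline cases $N=M$
and $N=F^3(D)$ of~(L3) are covered.
\end{rem}

\begin{thebibliography}{MS}

\bibitem[GS]{GS} P.~A.~Glendinning and D.~J.~W.~Simpson,
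\emph{Constructing robust chaos: invariant manifolds and expanding
cones}, arXiv:1906.11969.

\bibitem[K1]{K1} P.~Kucharski, \emph{Strange attractors for the
generalized Lozi-like family}, arXiv:2302.04641.

\bibitem[K2]{K2} P.~Kucharski, \emph{Maximal attractors for
perturbations of unimodal maps near a homoclinic tangency},
arXiv:2608.18761.

\bibitem[M]{M} M.~Misiurewicz, \emph{Strange attractors for the Lozi
mappings}, Ann. New York Acad. Sci. \textbf{357} (1980), 348--358.

\bibitem[MS]{MS} M.~Misiurewicz and S.~\v{S}timac, \emph{Lozi-like
maps}, arXiv:1705.08511.

\bibitem[O]{O} D.-S.~Ou, \emph{Critical points in higher dimensions, I:
Reverse order of periodic orbit creations in the Lozi family},
arXiv:2203.02326.

\bibitem[PM]{PM} J.~Palis and W.~de~Melo, \emph{Geometric Theory of
Dynamical Systems: An Introduction}, Springer, New York, 1982.

\end{thebibliography}

\end{document}
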